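\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\DeclareMathOperator{\gH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\lo}{bot}
\DeclareMathOperator{\hi}{top}
\DeclareMathOperator{\wid}{wd}

\begin{document}
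\parindent0mm

\title{Tilting complexes on toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how tilting complexes behave under birational maps. On a smooth projective variety of dimension $n$, the pullback of a tilting complex to a blow-up can be completed to a tilting complex if the centre has a tilting bundle and the Tor amplitude along the centre has length at most $n+1$. For the blow-up of a point this bound is also necessary.

Second, an arbitrary K-equivalence of threefolds increases this length by at most one. Combined with toric Mori theory, this gives a tilting complex on every smooth projective toric threefold $X$ of Picard number $\rho\leq8$. For general $\rho$, it gives one on $X\times Y$ for every $Y$ of dimension at least $\rho-8$ which has a tilting bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

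\section{Introduction}
\label{sec:Intro}
Let $X$ be a smooth complex projective variety and $D(X)$ its bounded derived category. All functors are derived, and $\Hom^i(F,G)=\Hom(F,G[i])$. An object $T$ is a {\em tilting complex} if it generates $D(X)$ as a thick subcategory and
\[
\Hom^i(T,T)=0\quad\text{for all }i\neq0.
\]
It identifies $D(X)$ with the bounded derived category of the finite dimensional algebra $\End(T)$. If $T$ is a locally free sheaf, we speak of a {\em tilting bundle}.

\medskip

Does every smooth projective toric variety have a tilting complex? Kawamata~\cite{Kaw06,Kaw13} constructed full exceptional collections, but his construction does not control the degrees of the morphisms between their members. Sums of line bundles, as proposed by King~\cite{King}, do not suffice~\cite{HP06,Efi}. On rational surfaces, Hille and Perling~\cite{HP14} obtained tilting bundles from universal extensions, and for toric line bundles such extensions are described in polyhedral terms in~\cite{AFH} and~\cite{AHW}. Recently, Bakhtary~\cite{Bak} proved that tilting bundles survive blow-ups along centres with a tilting bundle. His Conjecture~8.3 predicts a tilting bundle on every smooth projective toric threefold.

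\medskip

In dimension three one needs flops besides blow-ups. A flop preserves the derived category, but it may turn a tilting bundle into a complex, and then the next blow-up is no longer covered by~\cite{Bak}. In this article we make it possible to alternate the two operations. We do not settle the question above, not even for threefolds: the number of alternations we can handle is bounded, and we obtain complexes rather than bundles.

\subsection{Blow-ups}
For $0\neq F\in D(X)$ let $\lo(F)$ and $\hi(F)$ be the smallest and the largest degree in which some derived fibre $F|_x$, $x\in X$, has cohomology. We call
\[
\wid(F):=\hi(F)-\lo(F)
\]
the {\em width} of $F$. The objects of width zero are the shifted vector bundles.

\begin{theorem}
\label{thm:BlowUp}
Let $X$ be smooth and projective of dimension $n$, with a tilting complex $T$. Let $\pi\colon X'\to X$ be the blow-up along a smooth connected subvariety $Z$ of codimension at least two which has a tilting bundle.
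\begin{enumerate}
\item[{\rm(i)}] If $\wid(T|_Z)\leq n+1$, then $X'$ has a tilting complex $\pi^*T\oplus V$ of the same width as $T$.
\item[{\rm(ii)}] If $Z$ is a point and $\wid(T|_Z)>n+1$, then $\pi^*T$ is not a direct summand of any tilting complex.
\end{enumerate}
\end{theorem}

Width zero is~\cite[Theorem 1.1]{Bak}. Novakovi\'c asked whether tilting complexes survive blow-ups, see~\cite[Section 1]{Bak}. Part (i) is a partial answer. By (ii) and Example~\ref{exam:Twist}, a general answer cannot be obtained by completing the pullback of the given complex.

\subsection{K-equivalence}
Two smooth projective varieties are {\em K-equivalent} if they are birational and their canonical divisors agree on a common resolution. For threefolds this means that they are connected by flops. The next bound does not depend on the number of these flops.

\begin{theorem}
\label{thm:Flop}
Let $X$ and $X'$ be K-equivalent smooth projective threefolds, and let $Y$ be any smooth projective variety, for instance a point. If $X\times Y$ has a tilting complex of width $d$, then $X'\times Y$ has a tilting complex of width at most $d+1$.
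\end{theorem}

\begin{corollary}
\label{coro:Chain}
Let $X$ arise from a smooth projective threefold with a tilting bundle by $s$ K-equivalences and any number of blow-ups in points and smooth rational curves, performed in any order. Let $Y$ be a smooth projective variety with a tilting bundle. If $s\leq\dim Y+4$, then $X\times Y$ has a tilting complex of width at most $s$.
\end{corollary}

There is no condition on the position of the centres with respect to the flopped curves.

\subsection{Toric threefolds}
For toric threefolds we can bound $s$ in terms of the Picard number, which yields the

\begin{theorem}
\label{thm:Toric}
Let $X$ be a smooth projective toric threefold of Picard number $\rho$.
\begin{enumerate}
\item[{\rm(i)}] If $\rho\leq8$, then $X$ has a tilting complex.
\item[{\rm(ii)}] For arbitrary $\rho$, the product $X\times Y$ has a tilting complex for every smooth projective variety $Y$ with a tilting bundle and $\dim Y\geq\rho-8$.
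\end{enumerate}
In both cases the width is at most $\max\{0,\rho-3\}$.
\end{theorem}

Section~\ref{sec:TG} provides the toric input. Theorem~\ref{thm:BlowUp} is proved in Sections~\ref{sec:Glue} and~\ref{sec:BlowUp}, Theorem~\ref{thm:Flop} in Section~\ref{sec:Flop}, and the remaining statements in Section~\ref{sec:Proof}.

\section{Toric geometry}
\label{sec:TG}
The goal of this section is the

\begin{proposition}
\label{prop:Reduction}
Every smooth projective toric threefold is connected by toric Atiyah flops, through projective varieties, either to a projective bundle over a smooth toric variety of dimension at most two, or to the blow-up of a smooth projective toric threefold in a fixed point or an invariant curve.
\end{proposition}

The method is not new. It combines Danilov's resolution of terminal singularities~\cite{Dan} with the factorisation of flips by Chen and Hacon~\cite{CH}. The closest statement is due to Xie~\cite{Xie}, who factors projective birational toric morphisms of smooth threefolds into flops and blow-downs. We need the version above and give a direct proof.

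\subsection{Terminal fans}
Let $Y$ be a projective toric threefold with simplicial fan $\Sigma$ in the lattice $N\cong\Z^3$. We identify rays with their primitive generators. For a maximal cone $\sigma=\langle v_1,v_2,v_3\rangle$, the {\em multiplicity} is the index of $\sum\Z v_i$ in $N$, and $\psi_\sigma$ is the linear form with $\psi_\sigma(v_i)=1$. These forms glue to a piecewise linear function $\psi_Y$.

\medskip

The variety $Y$ is {\em terminal} if the rays are the only lattice points with $0<\psi_Y\leq1$. In this case all two-dimensional cones are smooth. The {\em depth} $\delta(Y)$ is the sum of the numbers $\operatorname{mult}(\sigma)-1$ over the maximal cones.

\begin{lemma}
\label{lem:Kawamata}
Let $Y$ be terminal and let $\sigma=\langle v_1,v_2,v_3\rangle$ have multiplicity $r>1$. Then $\sigma$ contains exactly $r-1$ lattice points with $1<\psi_\sigma<2$. They lie in its interior, and exactly one of them, say
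\[
w=\tfrac1r(b_1v_1+b_2v_2+b_3v_3),\quad b_i\in\Z_{>0},
\]
satisfies $\psi_\sigma(w)=1+1/r$. The star subdivision at $w$ is terminal of depth $\delta(Y)-1$.
\end{lemma}

\begin{proof}
As the faces of $\sigma$ are smooth, every nonzero class in $N/\sum\Z v_i$ has a representative $u=\sum\lambda_iv_i$ with $0<\lambda_i<1$. Terminality applied to $u$ and to $v_1+v_2+v_3-u$ gives $1<\psi_\sigma(u)<2$. Hence $\psi_\sigma$ induces an isomorphism of $N/\sum\Z v_i$ onto $\frac1r\Z/\Z$, which proves the first claims. The only nonzero lattice points of $\sigma$ with $\psi_\sigma\leq1+1/r$ are $w$ and the $v_i$, so the subdivision is terminal. Its three new cones have multiplicities $b_i$, and $\sum(b_i-1)=r-2$.
\end{proof}

This subdivision is the {\em Kawamata blow-up} of $\sigma$. Iterating it we reach a smooth projective threefold $\widetilde Y$, which does not depend on the order of the steps. The lemma also shows that
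\begin{equation}
\label{eq:Count}
\sharp\{\text{rays of }\widetilde Y\}=\sharp\Sigma(1)+\delta(Y)=\sharp\{u\in N\mid0<\psi_Y(u)<2\}.
\end{equation}

\subsection{Extremal rays}
We recall the following from~\cite{Reid} and~\cite[Chapter 15]{CLS}. Curve classes on $Y$ are linear relations among the rays, and the anticanonical degree is the sum of the coefficients. The Mori cone is spanned by the classes of the walls. The class of a wall is a relation $\sum_{i=0}^3a_iv_i=0$ among the rays of the two adjacent cones, with positive coefficients at the two rays outside the wall. We scale it such that $|a_i|$ is the absolute value of the determinant of the other three vectors.

\medskip

Suppose that the relation spans an extremal ray, with contraction $Y\to W$ onto a projective toric variety. Whenever $a_k>0$, the three vectors other than $v_k$ span a cone of $\Sigma$. There are three cases.
\begin{itemize}
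\item No coefficient is negative. Then $Y\to W$ is a {\em Mori fibre space}, and every maximal cone has a contracted wall. If $Y$ is smooth, it is a projective bundle over the smooth variety $W$.
\item One coefficient $a_e$ is negative. Then $W$ is simplicial, the other three vectors span one of its cones, and $\Sigma$ is the star subdivision at $v_e$. If $Y$ is terminal and $\sum a_i>0$, then $W$ is terminal.
\item Two coefficients are negative. Then the contraction is small, and $\langle v_0,\ldots,v_3\rangle$ is the only non-simplicial cone of $W$. It has two triangulations, which give $Y$ and a projective variety $Y^+$.
\end{itemize}
An {\em Atiyah flop} is the last case with smooth cones and coefficients $1,1,-1,-1$.

\begin{lemma}
\label{lem:SecondRay}
Let $Y$ be terminal and let $Y\to W$ contract a $K$-negative extremal ray. Among the maximal cones with a contracted wall, let $\sigma$ have the largest multiplicity $r$. Assume $r>1$, and let $Y'$ be the Kawamata blow-up of $\sigma$. Then $Y'$ has an extremal ray $R'$ over $W$ whose relation has exactly two positive coefficients, and $K_{Y'}\cdot R'\leq0$. If equality holds, then either $Y\to W$ is a Kawamata blow-up, or $Y\to W$ is small and $R'$ defines an Atiyah flop.
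\end{lemma}

\begin{proof}
Write $\sigma=\langle v_1,v_2,v_3\rangle$, and let $R=\sum_{i=0}^3a_i[v_i]$ be the extremal relation, so $a_0=r$. Put $\kappa=\sum a_i>0$. Then
\begin{equation}
\label{eq:Psi}
\psi_\sigma(v_0)=1-\kappa/r\quad\text{and}\quad\psi_\sigma(w)=1+1/r.
\end{equation}
The wall $\tau_k$ of $\sigma$ opposite to $v_k$ is contracted if and only if $a_k>0$. In this case the second cone containing $\tau_k$ has multiplicity $a_k$, whence $a_k\leq r$.

\medskip

Consider the relation $e=\sum b_i[v_i]-r[w]$ on $Y'$. Up to positive factors, a wall of $Y'$ contracted in $W$ has class $e$ if it contains $w$, class $R-(a_k/b_k)e$ if it equals $\tau_k$, and class $R$ otherwise. Therefore
\[
R':=R-te=r[v_0]+tr[w]+\sum_{i=1}^3(a_i-tb_i)[v_i],\qquad t:=\max_{1\leq k\leq3}a_k/b_k,
\]
is extremal. Its only positive coefficients are those of $v_0$ and $w$, and $-K_{Y'}\cdot R'=\kappa-t$.

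\medskip

Let $k$ attain the maximum. The lattice point $b_kv_0+a_kw$ lies in the span of the smooth cone $\tau_k$, so $\psi_\sigma$ takes an integral value on it. By~\eqref{eq:Psi} this means $\kappa b_k\equiv a_k$ modulo $r$. Since $\kappa b_k>0$ and $0<a_k\leq r$, we get $\kappa b_k\geq a_k$, that is, $\kappa\geq t$.

\medskip

Now assume $\kappa=t$. Then $Y\to W$ is birational, for otherwise $\kappa\geq a_0+a_k>t$. We claim that
\begin{equation}
\label{eq:Flat}
v_0+w=v_i+v_j\quad\text{for some }i,\,j\in\{1,2,3\}.
\end{equation}
If $R'$ has a single negative coefficient, at $v_j$, then the smooth cones $\langle v_0,v_j\rangle$ and $\langle w,v_j\rangle$ are coplanar. Hence $v_0+w\in\Z v_j$, and $v_0+w=2v_j$ since the coefficients of $R'$ add up to zero.

\medskip

If $R'$ has two negative coefficients, its four rays are the vertices of a plane convex quadrilateral without further lattice points. In suitable coordinates this is the square $[a,a+1]\times[b,b+1]\times\{h\}$ with $h\geq1$. The pyramid over it with apex $0$ meets height $h-1$ in a product of two intervals of length $(h-1)/h$ with end points in $\frac1h\Z$. This slice contains a lattice point, so terminality forces $h=1$. Thus $R'$ defines an Atiyah flop, and~\eqref{eq:Flat} holds. If $Y\to W$ is small, we are necessarily in this second case.

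\medskip

Finally, let $Y\to W$ be divisorial with $a_e=-d$. By~\eqref{eq:Psi} and~\eqref{eq:Flat} we have $\kappa=1$. The cone $\sigma'$ of $W$ spanned by the other three vectors has multiplicity $d$, and $\psi_{\sigma'}(v_e)=1+1/d$. If $d=1$, the positive coefficients of $R$ add up to $2$. This is impossible, as there are at least two of them and $a_0>1$. Hence $d>1$, and $Y$ is the Kawamata blow-up of $\sigma'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Reduction}}
Let $X$ be smooth, and assume that no threefold connected to $X$ by Atiyah flops is a blow-up as in the proposition. Let $\mathfrak C$ be the set of terminal $Y$ for which $\widetilde Y$ is connected to $X$ by Atiyah flops. The number~\eqref{eq:Count} is constant on $\mathfrak C$.

\medskip

{\em Step 1: For $Y\in\mathfrak C$, every birational contraction $Y\to W$ of a $K$-negative extremal ray is a Kawamata blow-up.} Take a counterexample of minimal depth.

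\medskip

Suppose that all cones with a contracted wall are smooth. Then the positive coefficients equal $1$, and after renumbering the relation is one of
\[
v_0+v_1=v_2,\qquad v_0+v_1+v_2=v_3,\qquad v_0+v_1+v_2=2v_3.
\]
In the first two cases $\widetilde Y$ is the blow-up of $\widetilde W$ in a curve or a point. The third case is a Kawamata blow-up. All of these are excluded.

\medskip

Hence Lemma~\ref{lem:SecondRay} applies and yields $Y'\in\mathfrak C$ of smaller depth, with a birational extremal ray $R'$. The relation of a Kawamata blow-up has three positive coefficients, so $R'$ is not $K$-negative by minimality. Therefore $Y\to W$ is small and $R'$ defines an Atiyah flop $Y'\dashrightarrow Y''$. We have $Y''\in\mathfrak C$ and $\delta(Y'')<\delta(Y)$.

\medskip

The divisor $-K_{Y'}$ is nef and not numerically trivial over $W$. The same holds for $Y''$, since $\psi_{Y''}=\psi_{Y'}$. So the second extremal ray of $Y''$ over $W$ is $K$-negative, and by minimality its contraction is a Kawamata blow-up. It removes $w$, the only ray which is not a ray of $W$. Its target is therefore $Y$ or $Y^+$. It is not $Y$, because $Y''\neq Y'$. Hence $Y^+\in\mathfrak C$.

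\medskip

On the other hand, $\psi_Y$ is convex and not linear on the non-simplicial cone of $W$. This gives $\psi_{Y^+}\geq\psi_Y$. If $v_0$ and $v_1$ are the rays with positive coefficient, it also gives $\psi_Y(v_0+v_1)<2=\psi_{Y^+}(v_0+v_1)$. Thus the number~\eqref{eq:Count} is smaller for $Y^+$ than for $Y$, a contradiction.

\medskip

{\em Step 2.} By Step 1 the minimal model programme for $X$ stays inside $\mathfrak C$. So $\mathfrak C$ contains a Mori fibre space, and we choose one, say $Y$, of minimal depth. If $Y$ is singular, Lemma~\ref{lem:SecondRay} yields $Y'\in\mathfrak C$ of smaller depth with a $K$-negative extremal ray $R'$ having two positive coefficients. By Step 1 this ray is not birational, so $Y'$ is a Mori fibre space. This contradicts minimality. Hence $Y=\widetilde Y$ is a projective bundle.\qed

\section{Gluing tilting complexes}
\label{sec:Glue}
Let $X$ be smooth and projective. Consider a semiorthogonal decomposition $D(X)=\langle\CP,\CQ\rangle$ with admissible components, where $\Hom^\bullet(\CQ,\CP)=0$. Let $P$ be a tilting object of $\CP$. By~\cite{Kel} we may identify $\CP$ with the homotopy category of bounded complexes in $\add P$, the summands of finite sums of copies of $P$. Every $S\in\CQ$ sits in a triangle
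\begin{equation}
\label{eq:CSL}
C\to S\to L\quad\text{with}\quad C\in\CP\quad\text{and}\quad\Hom^\bullet(\CP,L)=0.
\end{equation}

The object $V$ below is the one used by Liu, Vit\'oria and Yang~\cite{LVY} to glue silting objects. In their Section~4 they also discuss when the result is tilting. We follow the presentation by two triangles in~\cite[Section 3]{Bak} and give conditions on $C$ which can be checked with Serre duality.

\begin{proposition}
\label{prop:Glue}
Let $S$ be a tilting object of $\CQ$ such that
\begin{enumerate}
\item[{\rm(a)}] $\Hom^i(P,C)=0$ for $i<0$,
\item[{\rm(b)}] $\Hom^i(C,P)=0$ for $i<-1$,
\item[{\rm(c)}] $\Hom^i(C,C)=0$ for $i<-1$.
\end{enumerate}
Then there are a tilting complex $P\oplus V$ on $X$ and triangles
\begin{equation}
\label{eq:Two}
S\to V\to B\quad\text{and}\quad A\to V\to L,
\end{equation}
where $A$ and $B$ are complexes in $\add P$ sitting in degrees $\leq0$ and $\geq0$, respectively.

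\smallskip

Conversely, if $P$ is a summand of a tilting complex on $X$, then some generator $S$ of $\CQ$ satisfies {\rm(a)} and {\rm(b)}.
\end{proposition}

\begin{proof}
Represent $C$ by a complex in $\add P$. Let $B[-1]$ be the subcomplex of terms of degree $\geq1$ and $A$ the quotient. This gives a triangle
\begin{equation}
\label{eq:CAB}
C\to A\to B.
\end{equation}
Let $V$ be the cone of $B[-1]\to C\to S$. The octahedral axiom yields~\eqref{eq:Two}, and clearly $P\oplus V$ generates $D(X)$.

\medskip

We claim that $\Hom^i(P,A)$, $\Hom^i(B,P)$ and $\Hom^i(B,A)$ vanish for $i\neq0$. For $i>0$ this follows from the degrees of the terms of $A$ and $B$. Let $i<0$. For the same reason $\Hom^i(P,B)=\Hom^i(A,P)=0$. The exact sequences
\begin{gather*}
\Hom^i(P,C)\to\Hom^i(P,A)\to\Hom^i(P,B),\\
\Hom^{i-1}(C,P)\to\Hom^i(B,P)\to\Hom^i(A,P)
\end{gather*}
together with (a) and (b) settle the first two groups. For the third we use
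\begin{gather*}
\Hom^{i-1}(C,A)\to\Hom^i(B,A)\to\Hom^i(A,A),\\
\Hom^{i-1}(C,C)\to\Hom^{i-1}(C,A)\to\Hom^{i-1}(C,B).
\end{gather*}
Now $A$ is an iterated extension of objects of $\add P[j]$ with $j\geq0$, and $\Hom^{<0}(P,A)=0$. Hence $\Hom^i(A,A)=0$. Likewise $B$ is an iterated extension of objects of $\add P[-j]$ with $j\geq0$, so $\Hom^{i-1}(C,B)=0$ by (b). With (c) the claim follows.

\medskip

Since $\Hom^\bullet(S,\CP)=0=\Hom^\bullet(\CP,L)$, the triangles~\eqref{eq:CSL} and~\eqref{eq:Two} give
\begin{align*}
\Hom^\bullet(P,V)&=\Hom^\bullet(P,A),&\Hom^\bullet(V,P)&=\Hom^\bullet(B,P),\\
\Hom^\bullet(V,A)&=\Hom^\bullet(B,A),&\Hom^\bullet(V,L)&=\Hom^\bullet(S,L)=\Hom^\bullet(S,S).
\end{align*}
All of these are concentrated in degree zero. By the second line so is $\Hom^\bullet(V,V)$. Hence $P\oplus V$ is tilting.

\medskip

Conversely, let $P\oplus V$ be tilting. Let $A\to V$ and $V\to B$ be the right and the left projection to $\CP$, and define $S\in\CQ$ by the triangle $S\to V\to B$. Then $S$ generates $\CQ$, and the right projection of this triangle is~\eqref{eq:CAB}. Both $\Hom^\bullet(P,A)$ and $\Hom^\bullet(B,P)$ are concentrated in degree zero. Taking projective resolutions of these $\End(P)$-modules, we can represent $A$ in degrees $\leq0$ and $B$ in degrees $\geq0$. Now (a) and (b) follow from
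\begin{gather*}
\Hom^{i-1}(P,B)\to\Hom^i(P,C)\to\Hom^i(P,A),\\
\Hom^i(A,P)\to\Hom^i(C,P)\to\Hom^{i+1}(B,P).\qedhere
\end{gather*}
\end{proof}

\section{Blow-ups}
\label{sec:BlowUp}
We use the following standard consequences of the existence of minimal free complexes. Near a point $x$, an object $F$ is a complex of free modules in the degrees between $\lo(F|_x)$ and $\hi(F|_x)$. The dual $F^\vee$ occupies the opposite range of degrees. Further, $\hi(F)$ is the largest $i$ for which the cohomology sheaf $\CH^i(F)$ is nonzero.

\medskip

Let $\pi\colon X'\to X$ be as in Theorem~\ref{thm:BlowUp}, let $c$ be the codimension of $Z$, and fix an ample line bundle $H$ on $X$. Write $\iota\colon E\to X'$ for the exceptional divisor and $p\colon E\to Z$ for its projection, and put $\CO_E(1)=\CO_E(-E)$. Orlov's formula~\cite{Orl} reads
\[
D(X')=\langle\pi^*D(X),\CQ_0,\ldots,\CQ_{c-2}\rangle,
\]
where $\CQ_j$ is the image of the fully faithful functor $\iota_*\big(p^*(\cdot)\otimes\CO_E(j)\big)$ on $D(Z)$. We set $\CP=\pi^*D(X)$ and $\CQ=\langle\CQ_0,\ldots,\CQ_{c-2}\rangle$. The right projection to $\CP$ is $\pi^*\pi_*$.

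\subsection{Universal extensions}
We first treat $\CQ$ by the method of~\cite{HP14}.

\begin{lemma}
\label{lem:G}
The category $\CQ$ has a tilting object $G$ which is a sheaf and has the following properties: $\lo(G)\geq-1$, the object $\CM=\pi_*G$ is a sheaf, and $\CH^0(\pi^*\CM)\to G$ is surjective.
\end{lemma}

\begin{proof}
Let $T_Z$ be a tilting bundle on $Z$. For $\nu\gg0$ consider the tilting objects
\[
G_j=\iota_*\big(p^*(T_Z\otimes H^{j\nu})\otimes\CO_E(j)\big)
\]
of $\CQ_j$. For any $F\in D(E)$ there is a triangle $F\otimes\CO_E(1)[1]\to\iota^*\iota_*F\to F$. For $d=j-i>0$, it places $\Ext^k(G_i,G_j)$ in an exact sequence between
\[
\gH^k\big(Z,\mathcal End(T_Z)\otimes H^{d\nu}\otimes\Sym^d\mathcal N_Z^\vee\big)
\quad\text{and}\quad
\gH^{k-1}\big(Z,\mathcal End(T_Z)\otimes H^{d\nu}\otimes\Sym^{d-1}\mathcal N_Z^\vee\big).
\]
By Serre vanishing and semiorthogonality, $\Ext^{\geq2}(G_i,G_j)=0$ for all $i$ and $j$.

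\medskip

Fix $i$ and start with $F=G_i$. For $j=i+1,\ldots,c-2$ in turn, replace $F$ by the middle term of the universal extension
\[
0\to\Ext^1(F,G_j)^\vee\otimes G_j\to F'\to F\to0.
\]
Then $\Ext^1(F',G_j)=0$, and for $h<j$ we still have $\Ext^1(F',G_h)=\Ext^1(F,G_h)=0$. Let $G$ be the sum over $i$ of the resulting sheaves. It generates $\CQ$, it is an iterated extension of the $G_j$, and $\Ext^{>0}(G,G_j)=0$ for all $j$. Hence it is tilting. Each $G_j$ has the three properties in the statement, and taken together they pass to extensions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BlowUp}}
Put $P=\pi^*T$, $\ell=\lo(T|_Z)$ and $u=\hi(T|_Z)$.

\medskip

(i) Take $G$ and $\CM$ from Lemma~\ref{lem:G}. As $\CM$ is supported on $Z$, the cohomology sheaves of $T^\vee\otimes\CM$ lie in degrees $-u,\ldots,-\ell$. Twisting by $\pi^*H$ preserves $\CQ$ and the properties of $G$. We may therefore assume that the cohomology sheaves of $T^\vee\otimes\CM\otimes\omega_X$ have no higher cohomology. Then
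\begin{align*}
\Hom^i(T,\CM)&=\gH^i(X,T^\vee\otimes\CM)=0&&\text{for }i<-u,\\
\Hom^i(\CM,T)&=\gH^{n-i}(X,T^\vee\otimes\CM\otimes\omega_X)^\vee=0&&\text{for }i<n+\ell.
\end{align*}
We apply Proposition~\ref{prop:Glue} to
\[
S=G[-s],\quad C=\pi^*\CM[-s],\quad\text{where }s=\max\{u,\ell+1\}.
\]
Condition (a) holds since $s\geq u$. Condition (b) holds since $s\leq n+\ell+1$, which is where we use $u-\ell\leq n+1$. Condition (c) holds since $\CM$ is a sheaf and $\pi^*$ is fully faithful. We obtain a tilting complex $P\oplus V$.

\medskip

It remains to bound the width. Lemma~\ref{lem:G} gives $\lo(S)\geq s-1\geq\ell$, and it shows that $L$ has no cohomology sheaves above degree $s-1\leq u$. The fibres of $B$ vanish below $\lo(T)$, and those of $A$ vanish above $\hi(T)$. The two triangles~\eqref{eq:Two} thus yield $\lo(V)\geq\lo(T)$ and $\hi(V)\leq\hi(T)$.

\medskip

(ii) Let $Z=\{x\}$ and suppose that $P$ is a summand of a tilting complex. By Proposition~\ref{prop:Glue} some generator $S$ of $\CQ$ satisfies (a) and (b). The complex $F=\pi_*S$ is supported at $x$. It is nonzero because $\pi_*\CO_E\neq0$. Let $\alpha\leq\beta$ be the extreme degrees of its cohomology sheaves.

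\medskip

Represent $T^\vee$ near $x$ by a minimal complex. Then $T^\vee\otimes F$ has nonzero cohomology in degree $\beta-\ell$ by Nakayama's lemma. It also has nonzero cohomology in degree $\alpha-u$, since the differential of $T^\vee$ kills the socle of $\CH^\alpha(F)$. Consequently,
\[
\Hom^{\alpha-u}(T,F)\neq0\quad\text{and}\quad\Hom^{n-\beta+\ell}(F,T)\neq0.
\]
Now (a) and (b) give $u\leq\alpha\leq\beta\leq n+\ell+1$.\qed

\begin{example}
\label{exam:Twist}
The situation of (ii) does occur. Let $T$ be a tilting bundle on the Hirzebruch surface $\mathbb F_2$, and let $\Gamma$ be the $(-2)$-curve. The spherical twist $\tau$ along $\CO_\Gamma$ is an autoequivalence with $\tau(\CO_\Gamma)=\CO_\Gamma[-1]$, see~\cite{ST}. The tilting complex $T_k=\tau^k(T)$ agrees with $T$ outside $\Gamma$, so $\lo(T_k|_x)\leq0$ for all $x$ by semicontinuity. On the other hand,
\[
\Hom^i(T_k,\CO_\Gamma)=\Hom^{i+k}(T,\CO_\Gamma)
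\]
is nonzero for $i=-k$ or $i=1-k$. Hence $\wid(T_k|_x)\geq k-1$ for some $x\in\Gamma$. For $k\geq5$, the pullback of $T_k$ to the blow-up of $x$ cannot be completed to a tilting complex.
\end{example}

\section{K-equivalent threefolds}
\label{sec:Flop}
In this section $X$ is a smooth projective threefold. Every flop comes with two natural equivalences, and we choose between them so that the amplitude does not build up. The choice is modelled on the familiar procedure of tilting a heart at a simple object, to the left or to the right according to a given torsion pair.

\subsection{Immaculate sheaves on curves}
Let $D_1(X)\subseteq D(X)$ consist of the objects whose support has dimension at most one. For $F\in D_1(X)$ there are exact sequences
\begin{equation}
\label{eq:Hyper}
0\to\gH^1\big(X,\CH^{i-1}(F)\big)\to\gH^i(X,F)\to\gH^0\big(X,\CH^i(F)\big)\to0.
\end{equation}
Following~\cite{ABKW} we call $F$ {\em immaculate} if $\gH^\bullet(X,F)=0$. Let $\CI(X)\subseteq D_1(X)$ be the subcategory of immaculate objects, and let $\CA(X)$ consist of the sheaves in $\CI(X)$.

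\medskip

By~\eqref{eq:Hyper}, an object of $D_1(X)$ is immaculate if and only if all its cohomology sheaves are. Hence $\CA(X)$ is the heart of a bounded t-structure on $\CI(X)$. Its objects have no nonzero subsheaves of finite length. In particular, the one-cycle $[G]$ of any $0\neq G\in\CA(X)$ is nonzero, so all objects of $\CA(X)$ have finite length in $\CA(X)$.

\subsection{Flop functors}
K-equivalent smooth projective threefolds are connected by a sequence of flops of extremal rays~\cite[Theorem 4.6]{Kaw02}, and the intermediate threefolds are smooth~\cite{Kol}. Let $X\dashrightarrow X^+$ be such a flop. We write $\CA_{\mathrm{ex}}\subseteq\CA(X)$ and $\CA^+_{\mathrm{ex}}\subseteq\CA(X^+)$ for the sheaves supported on the exceptional curves.

\medskip

By Bridgeland~\cite[Section 4]{Bri}, see also~\cite{VdB} and~\cite{BB}, there is a Fourier--Mukai equivalence $\Phi_+\colon D(X)\to D(X^+)$ which is the identity over the common open subset, commutes with the direct images to the contracted variety, and maps the perverse heart ${}^0\!\operatorname{Per}$ onto ${}^{-1}\!\operatorname{Per}$. The objects with zero direct image in these hearts form $\CA_{\mathrm{ex}}$ and $\CA^+_{\mathrm{ex}}[1]$, respectively. Let $\Phi_-$ be the inverse of the corresponding functor for $X^+\dashrightarrow X$. Then both $\Phi_\pm$ preserve $D_1$ and hypercohomology, and
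\begin{equation}
\label{eq:PM}
\Phi_\pm(\CA_{\mathrm{ex}})=\CA^+_{\mathrm{ex}}[\pm1].
\end{equation}

\begin{lemma}
\label{lem:Heart}
Let $X=X_0\dashrightarrow\ldots\dashrightarrow X_m$ be a sequence of flops. There is a composition $\Psi\colon D(X)\to D(X_m)$ of functors $\Phi_\pm$ such that all objects of $\Psi(\CA(X))$ have their cohomology sheaves in degrees $-1$ and $0$.
\end{lemma}

\begin{proof}
We argue by induction, the case $m=0$ being trivial. Assume that $\Psi$ is given, and consider a further flop $X_m\dashrightarrow X_m^+$. The category $\CB=\Psi(\CA(X))$ is the heart of a bounded t-structure on $\CI(X_m)$.

\medskip

{\em Step 1: A simple object $G$ of $\CA(X_m)$ lies in $\CB$ or in $\CB[-1]$.} By the induction hypothesis, $\Hom(\CB[j],G)=0$ for $j\geq1$ and $\Hom(G,\CB[-j])=0$ for $j\geq2$. Hence there is a triangle
\[
B\to G\to B'[-1]\quad\text{with}\quad B,\,B'\in\CB.
\]
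Its long exact sequence of cohomology sheaves gives $\CH^{-1}(B)=0=\CH^0(B')$. So the triangle is a short exact sequence in $\CA(X_m)$, and one of its ends vanishes.

\medskip

{\em Step 2: Either $\CA_{\mathrm{ex}}\subseteq\CB$ or $\CA_{\mathrm{ex}}[1]\subseteq\CB$.} Let $H$ be ample on $X$ and put $D=-c_1(\Psi(H^{-1}))$. For $G\in\CI(X_m)$ we have $\chi(G)=0$, so Riemann--Roch on $X_m$ and on $X$ gives
\[
D\cdot[G]=\chi\big(\Psi(H^{-1}),G\big)=\chi\big(H^{-1},\Psi^{-1}(G)\big)=H\cdot[\Psi^{-1}(G)].
\]
This is positive for $0\neq G\in\CB$. The alternative in Step 1 is thus decided by the sign of $D\cdot[G]$. The cycles of all objects of $\CA_{\mathrm{ex}}$ lie on one ray, so this sign is the same for all their composition factors.

\medskip

{\em Step 3.} Choose $\Phi=\Phi_+$ in the first case of Step 2, and $\Phi=\Phi_-$ in the second. By~\eqref{eq:PM}, the heart $\CB^+=\Phi(\CB)$ contains $\CA^+_{\mathrm{ex}}[1]$ or $\CA^+_{\mathrm{ex}}$. Let $0\neq B\in\CB^+$. Its cohomology sheaves in degrees other than $-1$ and $0$ vanish on the common open subset, so they belong to $\CA^+_{\mathrm{ex}}$.

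\medskip

If the highest cohomology sheaf of $B$ sits in degree $i\geq1$, there is a nonzero map from $B$ to an object of $\CA^+_{\mathrm{ex}}[-i]$. If the lowest one sits in degree $i\leq-2$, there is a nonzero map from an object of $\CA^+_{\mathrm{ex}}[-i]$ to $B$. In either case we find a morphism of negative degree between two objects of $\CB^+$, which is impossible. Hence $\Phi\circ\Psi$ has the required property.
\end{proof}

\begin{lemma}
\label{lem:Points}
Let $\Psi$ be as in Lemma~\ref{lem:Heart}, let $x\in X_m$, and put $F=\Psi^{-1}(\CO_x)\in D_1(X)$. Then $\CH^i(F)=0$ for $i\neq-1,\,0$, and $\gH^1(X,\CH^0(F))=0$.
\end{lemma}

\begin{proof}
We have $\gH^\bullet(X,F)=\C$ in degree zero. By~\eqref{eq:Hyper} this implies the last claim, and also that $\CH^i(F)\in\CA(X)$ for $i\neq-1,\,0$.

\medskip

Suppose that the highest cohomology sheaf $G$ sits in degree $i\geq1$. Applying $\Psi$ gives a nonzero map $\CO_x\to\Psi(G)[-i]$. The target lives in degrees $\geq0$, and its zeroth cohomology sheaf is immaculate, so there is no such map. Suppose next that the lowest cohomology sheaf $G$ sits in degree $i\leq-2$. We get a nonzero map $\Psi(G)[-i]\to\CO_x$ from an object living in degrees $\leq-2$, which is impossible as well.
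\end{proof}

\subsection{Proof of Theorem~\ref{thm:Flop}}
Let $T$ be a tilting complex on $X\times Y$, and put $\ell=\lo(T)$ and $u=\hi(T)$. After twisting $T$ by a line bundle we may assume that $\CH^{-\ell}(T^\vee)$ is globally generated. Take $\Psi\colon D(X)\to D(X')$ from Lemma~\ref{lem:Heart}. Its kernel defines an equivalence $\Psi\boxtimes\mathrm{id}\colon D(X\times Y)\to D(X'\times Y)$, so the image $T'$ of $T$ is a tilting complex.

\medskip

Let $(x,y)\in X'\times Y$. Put $F=\Psi^{-1}(\CO_x)$ and $T_y=T|_{X\times\{y\}}$. Then
\[
\gH^{-i}\big(T'|_{(x,y)}\big)^\vee=\Hom^i\big(T',\CO_{(x,y)}\big)=\gH^i(X,T_y^\vee\otimes F).
\]
By Lemma~\ref{lem:Points}, the object $T_y^\vee\otimes F\in D_1(X)$ has cohomology sheaves only in degrees $-u-1,\ldots,-\ell$. The one in degree $-\ell$ is the underived tensor product of $\CH^0(F)$ with a globally generated sheaf. It is therefore a quotient of a sum of copies of $\CH^0(F)$ and has no first cohomology. By~\eqref{eq:Hyper}, the groups above vanish unless $-u-1\leq i\leq-\ell$. Hence $\lo(T')\geq\ell$ and $\hi(T')\leq u+1$.\qed

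\section{Proof of Theorem~\ref{thm:Toric}}
\label{sec:Proof}
We begin with the general statement for threefolds.

\begin{proof}[Proof of Corollary~\ref{coro:Chain}]
Exterior products of tilting bundles are tilting. So we start with width zero on the product of the first threefold with $Y$, and every centre $\{\mathrm{pt}\}\times Y$ or $\PP^1\times Y$ has a tilting bundle. Now follow the chain. By Theorem~\ref{thm:Flop} each K-equivalence raises the width by at most one. Hence at each blow-up the width is at most
\[
s\leq\dim Y+4=\dim(X\times Y)+1,
\]
and Theorem~\ref{thm:BlowUp} yields a tilting complex of the same width.
\end{proof}

Next we recall that the projective bundles in Proposition~\ref{prop:Reduction} have tilting bundles, cf.~\cite{CM}. The base $W$ is a point, a line or a rational surface, so it has a tilting bundle $T_W$ by~\cite{HP14}. Write the bundle as $q\colon\PP(\mathcal U)\to W$ with $q_*\CO(1)=\mathcal U$. After twisting $\mathcal U$ we may assume that $\mathcal End(T_W)\otimes\Sym^j\mathcal U$ has no higher cohomology for $0\leq j<\operatorname{rk}\mathcal U$. By the projective bundle formula~\cite{Orl}, the sum of the $q^*T_W\otimes\CO(j)$ over these $j$ is tilting.

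\begin{proof}[Proof of Theorem~\ref{thm:Toric}]
Part (i) is the case where $Y$ is a point. We fix $Y$ and prove (ii), together with the bound on the width, by induction on $\rho\leq\dim Y+8$.

\medskip

If $\rho\leq3$, then $X$ is obtained from one of the projective bundles above by equivariant blow-ups, by the classification of Miyake and Oda~\cite[Theorem 1.34]{Oda}. Corollary~\ref{coro:Chain} with $s=0$ gives a tilting complex of width zero.

\medskip

Let $\rho\geq4$. By Proposition~\ref{prop:Reduction}, $X$ is K-equivalent to a threefold $X_1$ which is either a projective bundle, or the blow-up in a point or an invariant curve of a smooth projective toric threefold $X_2$ of Picard number $\rho-1$. In the first case $X_1\times Y$ has a tilting bundle. In the second case, $X_2\times Y$ has by induction a tilting complex of width at most
\[
\rho-4\leq\dim Y+4=\dim(X_2\times Y)+1,
\]
so Theorem~\ref{thm:BlowUp} applies. In both cases $X_1\times Y$ has a tilting complex of width at most $\rho-4$. Theorem~\ref{thm:Flop} gives one of width at most $\rho-3$ on $X\times Y$.
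\end{proof}

\section{Final remarks}
The Picard number enters Theorem~\ref{thm:Toric} only as a crude bound for the number of times one has to switch from blow-ups to flops. Corollary~\ref{coro:Chain}, followed by one more application of Theorem~\ref{thm:Flop}, covers threefolds of arbitrarily large Picard number, toric or not.

\medskip

By Theorem~\ref{thm:BlowUp}\,(ii), the bound $n+1$ cannot be improved as long as we keep the pullback of the previous tilting complex. To reach all toric threefolds in this way, one would have to choose the flop functors coherently across the blow-ups, so that the width along every centre stays at most four. We do not know whether this is always possible. Nor do we know whether the complexes constructed here can be replaced by vector bundles.

\begin{thebibliography}{ABKW}
\bibitem[ABKW]{ABKW} K.~Altmann, J.~Buczy\'nski, L.~Kastner, A.-L.~Winz, \emph{Immaculate line bundles on toric varieties}, Pure Appl. Math. Q. 16 (2020).
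\bibitem[AFH]{AFH} K.~Altmann, A.~Flatt, L.~Hille, \emph{Extensions of toric line bundles}, Math. Z. 304 (2023).
\bibitem[AHW]{AHW} K.~Altmann, A.~Hochenegger, F.~Witt, \emph{Toric sheaves and polyhedra}, arXiv preprint, December 2024.
\bibitem[Bak]{Bak} P.~Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.
\bibitem[BB]{BB} A.~Bodzenta, A.~Bondal, \emph{Flops and spherical functors}, Compos. Math. 158 (2022).
\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).
\bibitem[CH]{CH} J.~A.~Chen, C.~D.~Hacon, \emph{Factoring 3-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. 657 (2011).
\bibitem[CM]{CM} L.~Costa, R.~M.~Mir\'o-Roig, \emph{Tilting sheaves on toric varieties}, Math. Z. 248 (2004).
\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, AMS, 2011.
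\bibitem[Dan]{Dan} V.~I.~Danilov, \emph{Birational geometry of toric 3-folds}, Math. USSR Izv. 21 (1983).
\bibitem[Efi]{Efi} A.~I.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. 90 (2014).
\bibitem[HP06]{HP06} L.~Hille, M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. 142 (2006).
\bibitem[HP14]{HP14} L.~Hille, M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem[Kaw02]{Kaw02} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. 61 (2002).
\bibitem[Kaw06]{Kaw06} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006).
\bibitem[Kaw13]{Kaw13} Y.~Kawamata, \emph{Derived categories of toric varieties II}, Michigan Math. J. 62 (2013).
\bibitem[Kel]{Kel} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994).
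\bibitem[Kin]{King} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).
\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria, D.~Yang, \emph{Gluing silting objects}, Nagoya Math. J. 216 (2014); arXiv:1206.4882.
\bibitem[Oda]{Oda} T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.
\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).
\bibitem[Rei]{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.
\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
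\bibitem[Xie]{Xie} L.~Xie, \emph{Decompositions of birational toric morphism between threefolds}, arXiv:2610.36802.
\end{thebibliography}
\end{document}
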